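# A short proof of exponential tails for Rovella maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves and Soufi proved that Rovella maps are non-uniformly expanding and slowly recurrent to the critical point, with tail sets that decay exponentially and uniformly in the parameter. We give a short, self-contained proof. It uses no bound periods, no classification of returns, no summation of distortion, and no expansion lemma outside a critical neighbourhood. Its probabilistic input is an elementary lemma about increasing sequences of finite sets. The only assumption it needs on the critical orbits is the Collet–Eckmann condition.

## 1. Introduction

### Statement

Let $I=[-1,1]$, and write $|\cdot|$ for Lebesgue measure. Fix $s>1$ and $K\ge\lambda>1$. We consider $C^3$ maps $f:I\setminus\{0\}\to I$ with $f(0^+)=-1$ and $f(0^-)=1$ that satisfy:

- **(H1)** $K^{-1}|x|^{s-1}\le f'(x)\le K|x|^{s-1}$.
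- **(H2)** $Sf\le -K^{-1}$, where $Sf=f'''/f'-\frac32(f''/f')^2$ is the Schwarzian derivative.
- **(H3)** The orbits of $\pm1$ avoid $0$, and $Df^n(\pm1)\ge K^{-1}\lambda^n$ for all $n\ge0$.

We discard the countable set consisting of $\pm1$ and the points whose orbits hit $0$. Put $\phi_\delta(y)=-\log|y|$ if $|y|\le\delta$, and $\phi_\delta(y)=0$ otherwise. Given $c,\epsilon,\delta>0$, the *tail set* $\Gamma^n$ consists of those $x$ such that, for some $k\ge n$,
$$
\frac1k\log Df^k(x)\le c\qquad\text{or}\qquad\frac1k\sum_{j=0}^{k-1}\phi_\delta(f^jx)\ge\epsilon .
$$
This is the set $\{\mathcal E>n\text{ or }\mathcal R>n\}$ of [AS].

**Theorem.** *There is $c>0$, depending only on $s,K,\lambda$, with the following property. For every $\epsilon>0$ there are $\delta,C,\tau>0$, depending only on $s,K,\lambda,\epsilon$, such that every map $f$ as above satisfies*
$$
\liminf_{n\to\infty}\frac1n\log Df^n(x)>c,\qquad
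\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\phi_\delta(f^jx)\le\epsilon
$$
*for almost every $x$, and*
$$
|\Gamma^n|\le Ce^{-\tau n}\qquad\text{for all }n\ge1 .
$$

Let $(f_a)$ be Rovella's family [R], and let $E$ be his set of parameters. The maps $f_a$, $a\in E$, satisfy our hypotheses with constants independent of $a$. Indeed, (H1) and (H3) are conditions C1 and C2 of [AS]. Hypothesis (H2), displayed for $f_0$ as B4 in [AS], is a standing property of the whole family; see [AK, §2.2, (A4)]. So the Theorem contains the main theorem of Alves and Soufi [AS, Theorem A], including its uniformity in $a\in E$.

### Previous work

The proof in [AS] follows Freitas's treatment [F1, F2] of the Benedicks–Carleson quadratic maps [BC]. It establishes expansion outside a critical neighbourhood and estimates for bound periods. It then builds a sequence of partitions, proves bounded distortion on their elements, compares the depths of essential, inessential and bound returns, and counts itineraries. Besides Collet–Eckmann growth, it uses the basic assumption, the free period assumption, and the closeness of $f_a$ to the Misiurewicz map $f_0$.

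The closest later results use Shen's method [S] for random perturbations. Larkin and Ruziboev [LR] obtain exponential tails of hyperbolic return times near a Rovella map. They use the expansion lemma of [AS], binding, and distortion estimates. Ji [J] assumes summability of the inverse derivatives along the critical orbits and no recurrence condition, and obtains polynomial tails of every order for an inducing scheme. I know of no earlier proof of the Alves–Soufi theorem that avoids this machinery.

### What is new

The proof below replaces that machinery with three short lemmas. We follow the distance from $x$ to the preimages of $0$ of order less than $n$.

- Large drops in this distance are exponentially rare, for a reason unrelated to dynamics (Lemma 1).
- Every deep return that sets a suitably discounted record forces a large drop (Lemmas 2 and 3).
- The total depth of these records controls both recurrence and expansion (Section 4).

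The statement is also stronger than that of [AS]. The basic assumption, the free period assumption and closeness to $f_0$ are not needed, and the constants are explicit in $s,K,\lambda,\epsilon$.

Some ingredients are classical. Inequality (3) is a form of the Koebe principle [MS, Chapter IV]. Applying it at a critical value, as in Lemma 3, is the usual route to backward contraction [BRSS]. Lemma 1 is related to the parameter-space covering arguments of Tsujii [T] and Gao–Shen [GS]. Our records play the role of the free returns of [BC].

No result from these papers is used in the proof. Beyond calculus and elementary measure theory, we use only Sturm's comparison theorem: *if $P$ is continuous and $P\ge\omega^2>0$ on an open interval longer than $\pi/\omega$, then every solution of $u''+Pu=0$ has a zero in that interval.*

## 2. A lemma about finite sets

A *gap* of a finite set $F\subset I$ is a component of $I\setminus F$.

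**Lemma 1.** *Let $\{-1,1\}\subset F_0\subset F_1\subset\cdots$ be finite subsets of $I$ such that each gap of $F_j$ contains at most one point of $F_{j+1}$. Put*
$$
q_j(x)=\operatorname{dist}(x,F_j),\qquad r_j(x)=\frac{q_j(x)}{q_{j+1}(x)}\ge1\quad(x\notin F_{j+1}).
$$
*Then for all $R\ge4$, $\eta>0$ and $n\ge1$,*
$$
\Big|\Big\{x:\sum_{0\le j<n,\ r_j(x)\ge R}\log r_j(x)\ge\eta n\Big\}\Big|
\le2\exp\Big(\frac{8n}{\sqrt R}-\frac{\eta n}2\Big).
$$

*Proof.* We first prove a covering property.

$(*)$ *If an interval $T\subset I$ meets $F_j$ and $t\ge4$, then $T\cap\{r_j\ge t\}$ is covered by subintervals of $I$, each meeting $F_{j+1}$, of total length at most $4|T|/t$.*

For $z\in F_{j+1}\setminus F_j$, let $G_z$ be the gap of $F_j$ containing $z$. Let $J_z\subset G_z$ be the closed interval with centre $z$ and radius $h_z=q_j(z)/(t-1)$. Suppose $r_j(x)\ge t$, and let $z$ be a point of $F_{j+1}$ nearest to $x$. Then $z\notin F_j$ and
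$$
t|x-z|\le q_j(x)\le q_j(z)+|x-z|,
$$
so $x\in J_z$. The distance from $J_z$ to $F_j$ is $(t-2)h_z$. Since $T$ meets $F_j$, every $J_z$ that meets $T$ satisfies
$$
|T\cap G_z|\ge(t-2)h_z\ge t|J_z|/4 .
$$
The gaps $G_z$ are pairwise disjoint, so summing over these $z$ proves $(*)$.

Now put $w_j=\sqrt{r_j}$ where $r_j\ge R$, and $w_j=1$ elsewhere. Let $M=1+8/\sqrt R$. We claim that for $0\le j\le n$,
$$
\int_Tw_j\cdots w_{n-1}\,dx\le M^{n-j}|T|\quad\text{for every interval }T\subset I\text{ meeting }F_j. \tag{1}
$$
This is trivial for $j=n$. Assume it for $j+1$, and note that
$$
w_j\le1+\int_0^\infty\mathbf 1\{r_j\ge\max(R,\sigma^2)\}\,d\sigma .
$$
Apply the inductive hypothesis to $T$ itself, and to the intervals given by $(*)$ with $t=\max(R,\sigma^2)$. This yields
$$
\int_Tw_j\cdots w_{n-1}\,dx\le M^{n-j-1}|T|\Big(1+\int_0^\infty\frac{4\,d\sigma}{\max(R,\sigma^2)}\Big)=M^{n-j}|T|,
$$
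which proves (1). The lemma follows from the case $j=0$, $T=I$, by Markov's inequality. ∎

## 3. Two lemmas about branches

Fix a map $f$ as in the Theorem, and set
$$
\theta=\frac{\log\lambda}{\log K}\in(0,1],\qquad
\gamma=\frac{\theta\log\lambda}{s},\qquad
p=(1+\theta)(s-1),\qquad
b=\frac1{9sK^5}.
$$
Let
$$
F_n=\{-1,1\}\cup\{z: f^j(z)=0\text{ for some }0\le j<n\}.
$$
On each gap of $F_n$, the map $f^n$ is an increasing diffeomorphism onto its image. Each gap therefore contains at most one point of $F_{n+1}$. Thus these sets are finite and Lemma 1 applies to them. From now on $q_n$ and $r_n$ refer to these sets.

Fix $x$ and $n\ge0$, and write $x_j=f^j(x)$. Let $Z$ be the gap of $F_n$ containing $x$, and put
$$
H=f^n(Z),\qquad\rho_n=\operatorname{dist}(x_n,\partial H).
$$
For $0\le j\le n$, let $g_j:H\to f^j(Z)$ be the inverse of $f^{n-j}$. Then $g_n$ is the identity and $g_{j+1}=f\circ g_j$. The chain rule $Sg_{j+1}=(Sf\circ g_j)(g_j')^2+Sg_j$ and (H2) give
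$$
Sg_j\ge0,\qquad Sg_0\ge K^{-1}\sum_{j=0}^{n-1}(g_j')^2. \tag{2}
$$

Direct differentiation shows that $u_j=(g_j')^{-1/2}$ satisfies $u_j''+\frac12(Sg_j)u_j=0$. So $u_j$ is positive and concave. If $z$ and $2y-z$ lie in $H$, it follows that $2u_j(y)\ge u_j(z)+u_j(2y-z)\ge u_j(z)$. Hence
$$
g_j'(y)\le4g_j'(z)\qquad\text{whenever }y\in H\text{ and }|z-y|<\operatorname{dist}(y,\partial H). \tag{3}
$$

**Lemma 2.** *For every $n\ge0$,*
$$
17\,r_n(x)\ge1+\frac{\rho_n}{|x_n|}, \tag{4}
$$
$$
Df^n(x)^2\ge b^2\rho_n^2\sum_{j=0}^{n-1}Df^j(x)^2. \tag{5}
$$

*Proof.* By (3), we have $g_j'\ge g_j'(x_n)/4$ on the interval $U=(x_n-\rho_n,x_n+\rho_n)$.

For (4), since $r_n\ge1$, it suffices to show that $16r_n\ge\rho_n/|x_n|$, and we may assume $|x_n|<\rho_n/2$. Since $g_0(U)\subset Z$,
$$
q_n(x)\ge\rho_n\,g_0'(x_n)/4 .
$$
Also $0\in H$ and $g_0(0)\in F_{n+1}$. By (3) with $z=x_n$, we have $g_0'\le4g_0'(x_n)$ between $0$ and $x_n$. So
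$$
q_{n+1}(x)\le|x-g_0(0)|\le4|x_n|\,g_0'(x_n).
$$
Dividing the two estimates proves (4).

For (5), we may assume $n\ge1$. By (2), on $U$ we have
$$
\tfrac12Sg_0\ge\omega^2:=\frac1{32K}\sum_{j=0}^{n-1}g_j'(x_n)^2 .
$$
Since $u_0$ has no zero in $U$, Sturm's theorem gives $2\rho_n\omega\le\pi$. Therefore
$$
\rho_n^2\sum_{j=0}^{n-1}g_j'(x_n)^2\le8\pi^2K\le b^{-2}.
$$
As $g_j'(x_n)=Df^j(x)/Df^n(x)$, this is (5). ∎

Define the nonnegative *depths*
$$
m_j=-\log|x_j|\quad(j\ge0),\qquad m_{-1}=-\tfrac1s\log(1-|x|).
$$
The extra term $m_{-1}$ accounts for starting close to a critical value. The largest discounted depth before time $n\ge0$ is
$$
Q_n=\max_{-1\le i<n}\big(m_i-\gamma(n-i)\big).
$$
The next lemma is the only place where (H3) is used.

**Lemma 3.** *For every $n\ge0$,*
$$
\rho_n\ge be^{-sQ_n}\qquad\text{and}\qquad(\rho_n+|x_n|)^{p+1}\ge be^{-sQ_n}.
$$

*Proof.* Let $\xi$ be an endpoint of $H$ nearest to $x_n$, and let $\zeta\in F_n$ be the corresponding endpoint of $Z$. If $\zeta=\pm1$, put $i=-1$. Otherwise define $i\in\{0,\dots,n-1\}$ by $f^i(\zeta)=0$. In both cases the corresponding endpoint $v$ of $f^{i+1}(Z)$ is $1$ or $-1$, and $\xi=f^{n-i-1}(v)$. Moreover,
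$$
|x_{i+1}-v|\ge\frac{e^{-sm_i}}{sK}.
$$
For $i\ge0$ this follows by integrating (H1) between $0$ and $x_i$. For $i=-1$ it follows from the definition of $m_{-1}$.

Put $\Lambda=Df^{n-i-1}(v)$. Letting $z\to\xi$ in (3) shows that $g_{i+1}'\le4/\Lambda$ between $\xi$ and $x_n$. Hence $|x_{i+1}-v|\le4\rho_n/\Lambda$, and so
$$
\rho_n\ge\frac{\Lambda e^{-sm_i}}{4sK}. \tag{6}
$$

By (H1) and (H3),
$$
K\Lambda|\xi|^{s-1}\ge Df^{n-i}(v)\ge K^{-1}\lambda^{n-i}.
$$
Since $f'\le K$, we also have $\Lambda^\theta\le K^{\theta(n-i)}=\lambda^{n-i}$. Consequently
$$
\Lambda|\xi|^p=\big(\Lambda|\xi|^{s-1}\big)^{1+\theta}\Lambda^{-\theta}
\ge K^{-4}\lambda^{\theta(n-i)}=K^{-4}e^{s\gamma(n-i)}.
$$
Together with (6), this gives $\rho_n|\xi|^p\ge be^{-sQ_n}$. Both assertions follow, because $|\xi|\le1$ and $|\xi|\le\rho_n+|x_n|$. ∎

## 4. Proof of the Theorem

Call $i\ge-1$ a *record* if $m_i+\gamma i\ge m_j+\gamma j$ for all $-1\le j<i$. Thus $-1$ is a record, and $i\ge0$ is a record exactly when $m_i\ge Q_i$. If $i$ is the last record strictly before $k$, then
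$$
Q_k=m_i-\gamma(k-i),\qquad m_j\le m_i-\gamma(j-i)\quad\text{for }i\le j<k. \tag{7}
$$
For $L\ge1$, put
$$
W_n^L(x)=m_{-1}+\sum_{\substack{0\le i<n,\ i\text{ a record}\\ m_i\ge L}}m_i .
$$

### Step 1. Deep records are rare

Since $p+1>s$, we can define $\beta\in(0,\frac12)$ by $2\beta=1-s/(p+1)$. For $\eta>0$, let $L(\eta)$ be the least $L\ge1$ such that
$$
e^{\beta L}\ge17/b\qquad\text{and}\qquad8e^{-\beta L/2}\le\beta\eta/8 .
$$
We claim that
$$
\big|\{W_n^{L(\eta)}\ge\eta n\}\big|\le4e^{-\beta\eta n/8}\qquad\text{for all }n\ge1. \tag{8}
$$

At a record $i\ge0$, Lemma 3 gives $(\rho_i+|x_i|)^{p+1}\ge b|x_i|^s$, and so $\rho_i+|x_i|\ge b|x_i|^{1-2\beta}$. By (4), $17r_i\ge be^{2\beta m_i}$. If also $m_i\ge L=L(\eta)$, then
$$
r_i\ge e^{\beta m_i}\ge R:=e^{\beta L}.
$$
Therefore $W_n^L\ge\eta n$ implies
$$
m_{-1}\ge\frac{\eta n}2\qquad\text{or}\qquad\sum_{0\le j<n,\ r_j\ge R}\log r_j\ge\frac{\beta\eta n}2 .
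$$
The first event has measure $2e^{-s\eta n/2}$. By Lemma 1, the second has measure at most $2e^{-\beta\eta n/8}$. This proves (8).

### Step 2. Records control recurrence

Let
$$
A=\frac{s+2\log(1/b)+(1+1/\gamma)\log K}{s-1}.
$$
We claim that for every $L\ge1$, with $\delta=e^{-L}$,
$$
\sum_{j=0}^{n-1}\phi_\delta(x_j)=\sum_{0\le j<n,\ m_j\ge L}m_j\le A\,W_n^L. \tag{9}
$$

Group the times $j$ in the middle sum according to the last record $i\le j$. Consider a nonempty group, with record $i$ and largest element $k-1$. By (7),
$$
m_i\ge L\ge1,\qquad k-i\le(1+1/\gamma)m_i,\qquad Q_k\le m_i .
$$
Put $i'=\max(i,0)$. Apply Lemma 3, then (5) at time $k$ keeping only the term $j=i'$, and then (H1):
$$
b^2e^{-sm_i}\le b\rho_k\le Df^{k-i'}(x_{i'})\le K^{k-i}\exp\Big(-(s-1)\sum_{j=i'}^{k-1}m_j\Big).
$$
Taking logarithms shows that the depths in this group sum to at most $Am_i$. Distinct groups correspond to distinct terms $m_i$ of $W_n^L$, so (9) follows.

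### Step 3. Records control expansion

Suppose $0\le k\le n$ and $Q_k\ge L$, and let $i$ be the last record strictly before $k$. By (7), $m_i\ge Q_k\ge L$ and $1\le k-i\le m_i/\gamma$. So $m_i$ is a term of $W_n^L$, and it accounts for at most $m_i/\gamma$ such times $k$. Hence
$$
\#\{0\le k\le n:Q_k\ge L\}\le W_n^L/\gamma,\qquad Q_n\le L+W_n^L. \tag{10}
$$

Put $\Sigma_k=\sum_{j=0}^{k-1}Df^j(x)^2$. Then $\Sigma_1=1$, and (5) gives $\Sigma_{k+1}\ge(1+b^2\rho_k^2)\Sigma_k$. Applying (5) once more, we obtain
$$
Df^n(x)^2\ge b^2\rho_n^2\prod_{k=1}^{n-1}(1+b^2\rho_k^2)\qquad(n\ge1). \tag{11}
$$

Define, in this order,
$$
L_0=L(\gamma/2),\qquad c=\tfrac1{16}\log\big(1+b^4e^{-2sL_0}\big),\qquad L_1=L(c/s).
$$
Suppose that
$$
W_n^{L_0}<\gamma n/2\qquad\text{and}\qquad W_n^{L_1}<cn/s. \tag{12}
$$
By (10), at least $n/2-1$ of the times $1\le k<n$ have $Q_k<L_0$. At each of them, Lemma 3 gives $1+b^2\rho_k^2\ge e^{16c}$. By (10) and Lemma 3, we also have $\rho_n\ge be^{-sL_1-cn}$. Thus (11) yields
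$$
Df^n(x)\ge b^2e^{-sL_1-8c}\,e^{3cn}>e^{2cn}\qquad\text{for }n\ge n_0, \tag{13}
$$
where $n_0$, like $c$, depends only on $s,K,\lambda$.

### Step 4. Conclusion

Given $\epsilon>0$, put
$$
L_2=L(\epsilon/A),\qquad\delta=e^{-L_2},\qquad\tau=\frac\beta8\min\Big\{\frac\gamma2,\frac cs,\frac\epsilon A\Big\}.
$$
Let $B_n$ be the set of $x$ with $Df^n(x)\le e^{2cn}$ or $\sum_{j=0}^{n-1}\phi_\delta(x_j)\ge\epsilon n$. If $n\ge n_0$, then by (9) and (13), every point of $B_n$ either violates (12) or satisfies $W_n^{L_2}\ge\epsilon n/A$. Three applications of (8) give
$$
|B_n|\le12e^{-\tau n}\qquad(n\ge n_0).
$$

By the Borel–Cantelli lemma, almost every $x$ lies in only finitely many $B_n$. For such $x$, the lower limit in the Theorem is at least $2c$ and the upper limit is at most $\epsilon$.

Finally, $\Gamma^n\subset\bigcup_{k\ge n}B_k$ and $|\Gamma^n|\le2$. Hence $|\Gamma^n|\le Ce^{-\tau n}$ for all $n\ge1$, with
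$$
C=\max\Big\{\frac{12}{1-e^{-\tau}},\ 2e^{\tau n_0}\Big\}.
$$
The constants $\delta,\tau,C$ depend only on $s,K,\lambda,\epsilon$. ∎
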